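# Conservative Particle Hydrodynamics of Arbitrary Order with a Bounded Number of Neighbors: Moving Cubature and Application to the Euler Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoothed particle hydrodynamics (SPH) conserves mass, momentum, angular momentum and energy, but it is inconsistent unless the number of neighbors grows without bound. Whether exact conservation can be combined with high-order convergence at a bounded neighbor count has been an open question. This paper answers it affirmatively for smooth periodic solutions of the compressible Euler equations with a general equation of state. The particle volumes are taken to be the weights of a positive cubature rule that depends locally and smoothly on the particle positions, and such rules are constructed in every degree. Differentiating the cubature conditions shows that the variational pressure force is exact for polynomials, however disordered the particles are. Two conservative schemes follow. The first lets neighbors exchange mass and converges at any prescribed order from disordered particles. The second has fixed masses and converges at any prescribed order from a deformed lattice. We also prove that no local volume formula gives a fixed-mass scheme a consistent continuity equation on all particle distributions.

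**Key words.** smoothed particle hydrodynamics, summation-by-parts, cubature, conservation, convergence

**AMS subject classifications.** 65M12, 65M75, 76M28, 65D32

## 1. Introduction

Smoothed particle hydrodynamics (SPH) represents a fluid by particles that move with the flow and interact with whichever particles are currently nearby. Its forces derive from a Lagrangian, so it inherits the conservation laws of the fluid [19]. Its weakness is accuracy. On disordered particles the classical force does not vanish even at constant pressure, and the error persists under refinement unless the number of neighbors tends to infinity [25].

Convergence, consistency and stability form the first of the SPH grand challenges listed in [22]. We address the following question, which is central to that challenge.

> *Is there a scheme for the compressible Euler equations whose particles move with their own velocities and interact with a bounded number of current neighbors, which conserves mass, momentum, angular momentum and energy exactly, and which converges at high order?*

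Earlier work approaches the question from two sides: 1) it analyzes variational schemes with a regularized density; or 2) it modifies the kernel sums to restore consistency.

On the first side, Oelschläger [18] and Franz and Wendland [8] proved convergence for a quadratic pressure law. Gwiazda, Skrzeczkowski and Woźnicki [11] recently obtained rates in weak norms for the pressures $\rho^\gamma$, $\gamma\ge2$, under an algebraic relation between kernel width and particle number. These results concern classical kernel sums, which need a growing number of neighbors. Gallouët, Mérigot and Natale [10] proved order $1/2$ for a barotropic scheme that solves a global optimal transport problem.

On the second side, moving-least-squares and reproducing kernels [1, 6] differentiate polynomials exactly, but their conservative forms do not. The scheme of Frontiere, Raskin and Owen [9], for example, gives up exact consistency of the momentum equation and exact conservation of angular momentum. Zhang, Adams and Hu [24] recover linear consistency in conservative form on specially relaxed particles. Voronoi schemes [20, 5] are conservative and of low order. Schemes that exchange mass [23, 14, 15] have a convergence theory for scalar conservation laws [17]. We know of no earlier scheme proved to have all the properties in the question.

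Our starting point is a theorem about summation-by-parts (SBP) operators on fixed nodes. Hicken, Del Rey Fernández and Zingg [12] showed that, on nodes whose Vandermonde matrix has full rank, accurate difference operators with a diagonal-norm integration-by-parts formula exist exactly when the nodes carry a positive cubature rule of sufficient degree. Conservation in SPH is also an integration-by-parts formula, and its diagonal norm consists of the particle volumes. This suggests correcting the volumes instead of the kernel gradient.

The first aim of this paper is to carry the link between cubature and SBP over to moving nodes. We construct positive rules of any degree $2p$ that can be differentiated with respect to the nodes (Theorem 4.2), and we show that their variational pressure force is exact to degree $2p$ (Theorem 3.2).

The second aim is to answer the question. With mass exchange we prove convergence of order $p$ from disordered particles, for every $p>1+d/2$ in $d$ dimensions (Theorem 5.1). With fixed masses we prove order $2p+1$ in the maximum norm from a deformed lattice, for every $p\ge1$ (Theorem 5.2). Both theorems concern smooth periodic flows, continuous time, and exactly evaluated local integrals.

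Section 2 fixes notation and defines moving cubature. Section 3 derives its consequences and states the schemes. The rules are built in Section 4, convergence is proved in Section 5, and Section 6 concludes. One stability estimate is deferred to the appendix.

## 2. Preliminaries

### 2.1. Notation

Fix $d\ge2$ and $p\ge1$. Let $\mathbb P_\ell$ denote the polynomials of total degree at most $\ell$ in $z\in\mathbb R^d$. Fix a radial $C^\infty$ function $b$ with $0\le b\le1$, $b=1$ for $|z|\le1$, and $b=0$ for $|z|\ge2$.

A *cloud* is a family $x=(x_i)$ of points in $\mathbb R^d$. Given a length $\varepsilon$, its *multiplicity* is the largest number of particles in a ball of radius $\varepsilon$. The cloud is *admissible* if its multiplicity is finite and every point of $\mathbb R^d$ is at distance less than $\varepsilon$ from a particle. No ordering or separation is required.

We write $\partial_j$ for the gradient with respect to $x_j$, and $\nabla$ for the gradient in $z$. Constants $C$ may depend on $d$, $p$, a bound for the multiplicity, and the fixed parameters and smooth functions involved. They never depend on $\varepsilon$. For periodic nodal data we set $\|g\|^2=\varepsilon^d\sum_i|g_i|^2$, summing over one period. We let $g_i^*$ be the maximum of $|g_j|$ over $|x_j-x_i|\le C\varepsilon$. Then
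$$\|g^*\|\le C\|g\|,\qquad \max_i|g_i|\le\varepsilon^{-d/2}\|g\|.$$

The specific internal energy $e(\tau,s)$ is a smooth function of $\tau=1/\rho>0$ and the entropy $s$, with $e_{\tau\tau}>0$ and $e_s>0$. The pressure is $P=-e_\tau$. The variables
$$U=(\rho,\ \rho v,\ \rho e+\tfrac12\rho|v|^2)\qquad\text{and}\qquad Y=(P,v,s)$$
are smooth functions of each other. With $\mathbf e_c$ the unit vectors, the Euler equations are
$$\partial_tU+\sum_c\frac{\partial F_c}{\partial z_c}=0,\qquad F_c=v_cU+(0,\ P\mathbf e_c,\ Pv_c).\tag{2.1}$$
They are symmetric hyperbolic in $Y$. Hence there is a smooth, symmetric positive-definite $M(U)$ such that each $MF_c'(U)$ is symmetric.

### 2.2. Moving cubature definition

**Definition 2.1.** A *moving cubature* of degree $2p$ and radius $K$ assigns to every $\varepsilon$ and every admissible cloud functions $\psi_k(z)$ and numbers $w_{ki}$ with the following properties.

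1. $\psi_k\ge0$ and $\sum_k\psi_k=1$. Moreover, $\psi_k\ge1/C$ for $|z-x_k|\le\varepsilon$, and $\psi_k=0$ for $|z-x_k|\ge2\varepsilon$.
2. $w_{ki}=0$ for $|x_i-x_k|\ge K\varepsilon$, and
$$\sum_iw_{ki}f(x_i)=\int\psi_kf\,dz\qquad\forall f\in\mathbb P_{2p}.$$
3. The *volumes* $V_i=\sum_kw_{ki}$ satisfy $V_i\ge\varepsilon^d/C$.
4. $\psi_k(z)$ and $\varepsilon^{-d}w_{ki}$ are $C^\infty$ functions of $z/\varepsilon$ and $x/\varepsilon$, bounded together with each derivative in terms of the multiplicity. They depend only on the particles within $K\varepsilon$ of $x_k$, and they are unchanged by relabeling and by rigid motions of $(z,x)$.

Properties 1–3 make the volumes a positive cubature rule assembled from local rules. Property 4 is the requirement specific to particle methods. Its locality means that no mesh or history is stored, its smoothness lets us differentiate the accuracy conditions, and its invariance yields the conservation laws.

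## 3. Analysis of particle schemes based on moving cubature

We call any positive $C^1$ functions $V_i(x)$ *local volumes* if $V_i$ depends only on the positions, relative to $x_i$, of the particles within $C\varepsilon$, and not on their labels. The classical SPH volumes for equal masses are an example. Define
$$(\mathsf Gg)_j=-\frac1{V_j}\sum_ig_i\,\partial_jV_i,\qquad(\mathsf Dv)_i=\frac1{V_i}\sum_j\partial_jV_i\cdot v_j.$$
The Lagrangian $\sum_im_i\big(\tfrac12|v_i|^2-e(V_i/m_i,s_i)\big)$ produces the force $-V_j(\mathsf GP)_j$, and the density $\rho_i=m_i/V_i$ obeys $\dot\rho_i=-\rho_i(\mathsf Dv)_i$. The operators $\mathsf G$ and $-\mathsf D$ are adjoint in the norm $\operatorname{diag}(V_i)$, so they form an SBP pair. What is at issue is their accuracy.

**Lemma 3.1 (compatibility).** *For local volumes and smooth $f$, the identity $(\mathsf Gf)_j=\nabla f(x_j)$ holds if and only if the cubature sum $\sum_iV_if(x_i)$ is stationary with respect to $x_j$.*

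*Proof.* Only finitely many terms depend on $x_j$, and the product rule gives $\sum_i\partial_j[V_if(x_i)]=V_j[\nabla f(x_j)-(\mathsf Gf)_j]$. ∎

An exact cubature sum equals an integral, which does not depend on the particles. The next theorem is the local form of this observation.

**Theorem 3.2.** *For a moving cubature of degree $2p$ and smooth $f$, put $E_k=\sum_iw_{ki}f(x_i)-\int\psi_kf\,dz$. The derivatives of $E_k$ of order $\ell=0,1,2$ with respect to the positions are $O(\varepsilon^{d+2p+1-\ell})$, and*
$$V_j\nabla f(x_j)+\sum_if(x_i)\,\partial_jV_i=\sum_k\partial_jE_k.\tag{3.1}$$
*Consequently, on every admissible cloud, $\mathsf G$ is exact on $\mathbb P_{2p}$ and $\mathsf Gf=\nabla f+O(\varepsilon^{2p})$.*

*Proof.* Summing $\partial_jE_k$ over $k$ and using $\sum_k\psi_k=1$ gives (3.1). For $f\in\mathbb P_{2p}$, $E_k$ vanishes on every cloud, so its derivatives vanish too. We may therefore subtract from a general $f$ its Taylor polynomial of degree $2p$ at a fixed point, chosen to be the present position of $x_k$. Within distance $C\varepsilon$, the derivatives of order $\ell\le2$ of the remainder are $O(\varepsilon^{2p+1-\ell})$. The bounds follow from property 4, and the last assertion from property 3. ∎

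The same cannot be achieved for $\mathsf D$.

**Theorem 3.3.** *No local volumes make $\mathsf D$ exact for all linear velocity fields on every admissible cloud.*

*Proof.* Suppose otherwise. Choose $h$ with $\sqrt d\,h/2<\varepsilon$, and put $B_t=I+t\mathbf e_c\mathbf e_{c'}^T$ with $c\ne c'$. The lattices $B_th\mathbb Z^d$ have covering radius at most $\sqrt d\,h/2$. Hence $B_tx$ is admissible for $0\le t\le1$ whenever $x$ is a small perturbation of $h\mathbb Z^d$. This motion has a linear, divergence-free velocity, so $V_0(B_1x)=V_0(x)$.

Let $g(\xi)$ be the gradient of $V_0$, at the lattice, with respect to the particle located at $\xi\in h\mathbb Z^d$. The map $B_1$ permutes the lattice and fixes the origin, so differentiation gives $g(\xi)=B_1^Tg(B_1\xi)$. Thus the finite support of $g$ is invariant under every such shear. Each $\xi\ne0$ has an unbounded orbit under one of them, and therefore $g(\xi)=0$. For the velocity $v(z)=z$ we obtain $(\mathsf Dv)_0=0$, although $\operatorname{div}v=d$. ∎

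On disordered particles, then, part of the change in $V_i$ is unrelated to compression. A scheme that is consistent there must move mass along with that volume. The following shape functions allow this.

**Lemma 3.4.** *For nodal data $g$, define $R_kg\in\mathbb P_p$ by*
$$\int\psi_k\,(R_kg)\,f\,dz=\sum_iw_{ki}\,g_if(x_i)\qquad\forall f\in\mathbb P_p,$$
*and write $Rg=\sum_k\psi_kR_kg=\sum_ig_i\phi_i$. Then $\phi_i$ is supported within $C\varepsilon$ of $x_i$ and depends only on particles within that distance. Its derivatives of order $\ell$ in $(z,x)$ are $O(\varepsilon^{-\ell})$. For $f\in\mathbb P_p$,*
$$R_kf=f,\qquad Rf=f,\qquad\int\phi_if\,dz=V_if(x_i).\tag{3.2}$$

*Proof.* By property 1, the Gram matrix of the monomials in $(z-x_k)/\varepsilon$, with weight $\varepsilon^{-d}\psi_k$, is uniformly invertible. This defines $R_k$ and gives the bounds. If $g\in\mathbb P_p$, then $gf\in\mathbb P_{2p}$, so property 2 gives $R_kg=g$ and hence $Rg=g$. The last identity follows by taking $g$ to be the $i$th unit vector and summing the defining relation over $k$. ∎

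### 3.1. The schemes and their conservation laws

The **mass-exchange scheme** tests (2.1) against $\phi_i$ and lumps the mass matrix:
$$\dot x_i=v_i,\qquad\frac d{dt}(V_iU_i)=\int\Big[\dot\phi_i\,U(RY)+\sum_c\frac{\partial\phi_i}{\partial z_c}\,F_c(RY)\Big]dz.\tag{3.3}$$
Here $\dot\phi_i=\sum_j\partial_j\phi_i\cdot v_j$, and $U$ and $F_c$ are evaluated at the reconstructed state $RY$.

The **fixed-mass scheme** is the variational scheme with a high-order artificial viscosity of strength $\nu>0$. Put
$$\Lambda_k=V_k\sum_jb\Big(\frac{x_j-x_k}{(K+3)\varepsilon}\Big)\,|v_j-(R_kv)(x_j)|^2 .$$
With $P$ and $e_s$ evaluated at $(V_i/m_i,s_i)$, the scheme is
$$\dot x_j=v_j,\qquad m_j\dot v_j=\sum_iP_i\,\partial_jV_i-\frac\nu{2\varepsilon}\sum_k\frac{\partial\Lambda_k}{\partial v_j},\qquad m_j(e_s)_j\,\dot s_j=\frac\nu\varepsilon\Lambda_j.\tag{3.4}$$

**Theorem 3.5.** *For periodic data, both schemes conserve total mass, momentum and energy. In both, the rate of change of momentum is a superposition of force systems, each confined to a ball of radius $C\varepsilon$ and each with zero resultant and zero torque.*

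The last statement is conservation of angular momentum in local form. The total angular momentum is not defined on a torus.

*Proof.* For (3.3), the identity $\sum_i\phi_i=1$ shows that the integrands sum to zero over $i$ at each $z$. The momentum integrand is
$$(\dot\phi_i+Rv\cdot\nabla\phi_i)\,\rho(RY)\,Rv+(RP)\nabla\phi_i.$$
Differentiating $\sum_ix_i\phi_i=z$ gives $\sum_ix_i\dot\phi_i=-Rv$ and $\sum_ix_i\otimes\nabla\phi_i=I$. Hence $\sum_ix_i(\dot\phi_i+Rv\cdot\nabla\phi_i)=0$ and $\sum_ix_i\wedge\nabla\phi_i=0$, so the torque vanishes at each $z$.

For (3.4), $V_i$ is invariant under rigid motions. By (3.2), $\Lambda_k$ is unchanged when a rigid velocity field is added to $v$. Thus each system $(\partial_jV_i)_j$ and $(\partial\Lambda_k/\partial v_j)_j$ has zero resultant and zero torque. Since $\Lambda_k$ is quadratic in $v$, the kinetic energy changes at the rate $\sum P_i\dot V_i-(\nu/\varepsilon)\sum\Lambda_k$. The internal energy changes at the opposite rate. ∎

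## 4. Constructing the cubature

### 4.1. The base volumes

We start from Shepard's partition of unity and its volumes,
$$\psi_k(z)=\frac{b((z-x_k)/\varepsilon)}{\sum_jb((z-x_j)/\varepsilon)},\qquad\sigma_k=\int\psi_k\,dz.$$
The denominator lies between $1$ and $C$. Hence property 1 holds and $\sigma_k\ge\varepsilon^d/C$.

These volumes are positive but of low degree. We correct them on a larger scale $L\varepsilon$, $L\ge4$, so that the correction to each one is small. Put
$$\omega_{ki}=(L\varepsilon)^{-d}\,\sigma_i\,b\Big(\frac{x_i-x_k}{L\varepsilon}\Big),\qquad|f|_k=\max_{|z-x_k|\le2L\varepsilon}|f(z)|.$$
The constants $c_0,c_1,\dots$ below depend only on $d$ and $p$. By equivalence of norms on $\mathbb P_{2p}$,
$$|\nabla f(z)|\le c_1(L\varepsilon)^{-1}|f|_k\qquad\text{for } f\in\mathbb P_{2p},\ |z-x_k|\le2L\varepsilon.\tag{4.1}$$

**Lemma 4.1.** *If $L$ is large enough, depending only on $d$ and $p$, then $\sum_i\omega_{ki}f(x_i)^2\ge c_0|f|_k^2$ for all $f\in\mathbb P_{2p}$, with $c_0>0$.*

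*Proof.* Let $B$ be the ball of radius $L\varepsilon/2$ about $x_k$. If $z\in B$ and $\psi_i(z)\ne0$, then $|x_i-z|\le2\varepsilon$. Hence the cutoff in $\omega_{ki}$ equals one, and (4.1) gives $f(x_i)^2\ge f(z)^2-4c_1|f|_k^2/L$. Multiply by $\psi_i(z)$, sum over $i$ and integrate:
$$\sum_i\omega_{ki}f(x_i)^2\ge(L\varepsilon)^{-d}\int_B\big(f^2-4c_1|f|_k^2/L\big)\,dz\ge(c_2-c_3/L)\,|f|_k^2 .$$
Here $c_2>0$, again by equivalence of norms. ∎

### 4.2. The corrected volumes

**Theorem 4.2.** *For every $d$ and $p$ there is a moving cubature of degree $2p$ whose radius $K$ depends only on $d$ and $p$.*

*Proof.* By Lemma 4.1 there is a unique $\lambda_{ki}\in\mathbb P_{2p}$ with
$$\sum_j\omega_{kj}\lambda_{ki}(x_j)f(x_j)=\omega_{ki}f(x_i)\qquad\forall f\in\mathbb P_{2p}.$$
Taking $f=\lambda_{ki}$ gives $|\lambda_{ki}|_k\le\omega_{ki}/c_0$. Moreover, $\sum_if(x_i)\lambda_{ki}=f$ for $f\in\mathbb P_{2p}$, because both sides have the same discrete inner products with $\mathbb P_{2p}$. Define
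$$w_{ki}=\sigma_k\delta_{ki}+\int\psi_k(z)\,\big[\lambda_{ki}(z)-\lambda_{ki}(x_k)\big]\,dz.$$
For $f\in\mathbb P_{2p}$ we obtain
$$\sum_iw_{ki}f(x_i)=\sigma_kf(x_k)+\int\psi_k\,[f-f(x_k)]\,dz=\int\psi_kf\,dz,$$
which is property 2.

By (4.1),
$$|V_i-\sigma_i|\le\frac{2c_1}{c_0L}\sum_k\sigma_k\omega_{ki}\le\frac{2c_1\sigma_i}{c_0L}\,(L\varepsilon)^{-d}\sum_{|x_k-x_i|\le2L\varepsilon}\sigma_k\le\frac{c_4}L\,\sigma_i .$$
The last step holds because the sum is at most the volume of a ball of radius $(2L+2)\varepsilon$. Fixing $L\ge2c_4$ gives property 3.

Finally, $w_{ki}$ involves only particles within $(2L+4)\varepsilon$ of $x_k$. Every step is smooth and respects scaling, relabeling and rigid motions. The only divisions are by the Shepard denominator and by the Gram matrix of Lemma 4.1, and both are uniformly invertible. Thus property 4 holds with $K=2L+4$. ∎

### 4.3. Similarities and differences with existing methods

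The volumes $\sigma_i$ and the moving weak form behind (3.3) are those of finite-volume particle methods [14, 15]. The derivations in [6, 9] use $\int\phi_if\approx V_if(x_i)$ as an approximation. For our shape functions it is exact on $\mathbb P_p$, a property analogous to the moment conditions for coiflets [4]. Obtaining positive weights by oversampled least squares is a known device; see [16].

The Lagrangian behind (3.4) is standard [19]. With Voronoi volumes it gives a gradient that is exact for linear functions [20], and low-order meshless gradients derived from nodal volumes also appear in [7]. Theorems 3.2 and 4.2 extend this mechanism to every degree.

SBP operators on stationary point clouds are computed in [3, 13] from global systems of constraints. Those constructions do not provide the local, differentiable dependence on the nodes that we use.

## 5. Results

Let $\bar U$ be a $C^\infty$, $\mathbb Z^d$-periodic solution of (2.1) on $[0,T]$ with positive density. Bars denote its variables. Both schemes use the cubature of Theorem 4.2.

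### 5.1. Convergence from disordered particles

**Theorem 5.1.** *Let $p>1+d/2$. Start (3.3) from a periodic cloud with $U_i(0)=\bar U(0,x_i(0))$, and let $X_i(t)$ be the exact trajectories through $x_i(0)$. Suppose that on $[0,T]$ the cloud $X(t)$ has multiplicity at most $n$ and comes within $\varepsilon/2$ of every point. Then, for all sufficiently small $\varepsilon$, the numerical solution exists on $[0,T]$ and*
$$\|U_i-\bar U(t,x_i)\|+\|x_i-X_i\|\le C\varepsilon^p.$$
*The constant, the threshold for $\varepsilon$, and the number of neighbors depend only on $d$, $p$, $n$, $e$, $T$ and $\bar U$.*

The hypothesis holds for any initial cloud with fill distance at most $h$ and boundedly many particles per ball of radius $h$. It suffices to take $\varepsilon/h$ equal to twice the largest Lipschitz constant of the flow map.

*Proof.* Put $W_i=U_i-\bar U(t,x_i)$. Work on the maximal time interval on which
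$$\max|W_i|\le\varepsilon,\qquad\max|x_i-X_i|\le\varepsilon/4.\tag{5.1}$$
There the cloud is admissible with bounded multiplicity, and $|v_j-\bar v(t,x_i)|\le C\varepsilon$ for neighbors $i,j$. Translation invariance gives $\sum_j\partial_j\phi_i=-\nabla\phi_i$ and $\sum_j\partial_jV_i=0$. Therefore
$$\dot\phi_i=-\bar v(t,x_i)\cdot\nabla\phi_i+O(1),\qquad\dot V_i=O(\varepsilon^d).\tag{5.2}$$

The exact solution satisfies
$$\frac d{dt}\int\phi_i\bar U\,dz=\int\Big[\dot\phi_i\bar U+\sum_c\frac{\partial\phi_i}{\partial z_c}\bar F_c\Big]dz.\tag{5.3}$$
By (3.2), the functional $\int\phi_if-V_if(x_i)$ vanishes on $\mathbb P_p$ for every cloud. As in Theorem 3.2, it is $O(\varepsilon^{d+p+1})$ for smooth $f$, and its first derivatives in the positions are $O(\varepsilon^{d+p})$. The left side of (5.3) is thus $\frac d{dt}[V_i\bar U(t,x_i)]+O(\varepsilon^{d+p})$.

Next, $R\bar Y=\bar Y+O(\varepsilon^{p+1})$. By (5.1), for $j$ near $i$,
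$$Y_j-\bar Y(t,x_j)=Y'(\bar U(t,x_i))\,W_j+O(\varepsilon|W_j|).$$
Taylor expansion on the support of $\phi_i$ then gives
$$U(RY)-\bar U=RW+O(\varepsilon W_i^*+\varepsilon^{p+1}),$$
$$F_c(RY)-\bar F_c=F_c'(\bar U(t,x_i))\,RW+O(\varepsilon W_i^*+\varepsilon^{p+1}).$$
Subtract (5.3) from (3.3) and use (5.2):
$$V_i\dot W_i=\sum_{c,j}(\mathsf Q_c)_{ij}\,(F_c'-\bar v_cI)_i\,W_j+O\big(\varepsilon^d(W_i^*+\varepsilon^p)\big),\qquad(\mathsf Q_c)_{ij}=\int\frac{\partial\phi_i}{\partial z_c}\,\phi_j\,dz.$$

The matrices $\mathsf Q_c$ are antisymmetric, couple only neighbors, and have entries $O(\varepsilon^{d-1})$. The matrices $S_c=M(F'_c-\bar v_cI)$, evaluated on $\bar U$, are symmetric and Lipschitz in $z$. Consequently,
$$2\sum_{i,j}(\mathsf Q_c)_{ij}W_i^TS_{c,i}W_j=\sum_{i,j}(\mathsf Q_c)_{ij}W_i^T(S_{c,i}-S_{c,j})W_j\le C\|W\|^2.$$
The energy $\mathcal H=\sum_iV_iW_i^TM_iW_i$ is equivalent to $\|W\|^2$ by property 3. Using (5.2) once more, we find $\dot{\mathcal H}\le C\mathcal H+C\varepsilon^{2p}$, so $\|W\|\le C\varepsilon^p$.

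Finally, $|\dot x_i-\dot X_i|\le C(|x_i-X_i|+|W_i|)$ gives $\|x-X\|\le C\varepsilon^p$. Both maxima in (5.1) are therefore $O(\varepsilon^{p-d/2})=o(\varepsilon)$, and the interval is all of $[0,T]$. ∎

### 5.2. Convergence with fixed masses

Let $\Phi(t,a)$ be the exact trajectories, where $\Phi(0,\cdot)$ is any smooth diffeomorphism with $\Phi(0,a)-a$ periodic. The function $\mu(a)=\bar\rho(t,\Phi)\det\nabla_a\Phi$ does not depend on $t$. For $1/h\in\mathbb N$ and $i\in\mathbb Z^d$, take $m_i=h^d\mu(ih)$ and $x_i(0)=\Phi(0,ih)$, with exact initial velocities and entropies. Put $\varepsilon=\kappa h$ with $\kappa$ fixed.

**Theorem 5.2.** *Let $p\ge1$ and $\nu>0$. Suppose that every lattice $\nabla_a\Phi(t,a)\,\mathbb Z^d$ has covering radius less than $\kappa/2$. Then, for all sufficiently small $h$, the solution of (3.4) exists on $[0,T]$ and*
$$\max_i\Big(|x_i-\Phi|+|v_i-\bar v|+|m_i/V_i-\bar\rho|+|s_i-\bar s|\Big)\le Ch^{2p+1},$$
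*where the exact solution is evaluated on the trajectory $\Phi(t,ih)$.*

A suitable $\kappa$ always exists. The hypothesis limits the size of holes but allows particles to change neighbors; for instance, a simple shear along a lattice axis may be arbitrarily large.

We follow Strang's method [21], which reduces convergence to consistency and linear stability. From here on we use $\langle f,g\rangle=h^d\sum_if_i\cdot g_i$ and its norm.

Call a function of $(t,a,h)$ *regular* if it is periodic in $a$ and $C^\infty$ up to $h=0$. For such functions, $O(h^\ell)$ means $h^\ell$ times a regular function. A *stencil* is an operator
$$(\mathsf Tg)(a)=\sum_kc_k(t,a,h)\,g(a+hk)$$
with finitely many regular coefficients. It has *order* $\ell$ if $\mathsf Tg=O(h^\ell)$ for all regular $g$.

A *placement* is a map $\Psi$ such that $\Psi-a$ is regular and $\Psi(t,\cdot,0)$ is a diffeomorphism satisfying the covering hypothesis. We write $J=\det\nabla_a\Psi$ and $u=\partial_t\Psi$. The operators $\nabla$ and $\operatorname{div}$ refer to the variable $z=\Psi(t,a,h)$.

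For small $h$, the cloud $X_i=\Psi(t,ih,h)$ has bounded multiplicity and comes within $\varepsilon/2$ of every point. Its scaled relative positions are
$$\frac{\Psi(a+hk)-\Psi(a)}h=\int_0^1\nabla_a\Psi(a+\theta hk)\,k\,d\theta .$$
These are regular, and only a fixed finite set of $k$ is ever within range. By property 4, $h^{-d}V_i$ is the value at $a=ih$ of a regular function. For the same reason, the formulas
$$(\mathsf Ay)_i=h^{1-d}\sum_j\partial_jV_i\cdot y_j,\qquad\langle\mathsf Nv,v\rangle=\frac\nu\kappa\sum_k\Lambda_k$$
define stencils. The stencil $\mathsf N$ is symmetric, positive semi-definite, and acts on each component separately. With these operators evaluated on the current cloud, (3.4) reads
$$\mu\ddot x=h^{-1}\mathsf A^TP-h^{-1}\mathsf N\dot x,\qquad\dot s=\frac{\nu\Lambda}{\varepsilon\,m\,e_s}.\tag{5.4}$$

**Lemma 5.3.** *For every placement and all regular $g$ and $y$,*
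$$h^{-d}V=J+O(h^{2p+1}),\qquad\mathsf Ay=hJ\operatorname{div}y+O(h^{2p+2}),$$
$$\mathsf A^Tg=-hJ\nabla g+O(h^{2p+2}),\qquad\mathsf Ng=O(h^{2p+2}).$$

*Proof.* We use the following principle. If $f$ is regular and $|\langle f,\chi\rangle|\le C_\chi h^\ell$ for every smooth periodic $\chi(a)$, then $f=O(h^\ell)$. Indeed, the periodic trapezoidal rule is accurate to all orders, so the Taylor coefficients of $f$ in $h$ below order $\ell$ are orthogonal to every $\chi$.

Sum the errors $E_k$ of Theorem 3.2 for the function $\chi\circ\Psi^{-1}$ over a period. This gives $|\langle h^{-d}V,\chi\rangle-\int J\chi\,da|\le Ch^{2p+1}$, which proves the first formula. Apply that formula to $\Psi+\theta y$ and differentiate at $\theta=0$ to obtain the second; all terms are jointly smooth in $(\theta,h)$. The third follows from the second by the principle and integration by parts in $z$.

For regular $g$, the residuals $g_j-(R_kg)(X_j)$ are $O(h^{p+1})$. Hence $|\langle\mathsf Ng,\chi\rangle|\le Ch^{2p+2}$, which proves the fourth formula. ∎

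**Lemma 5.4.** *For every $\ell$ there are a placement $\Psi=\Phi+O(h^{2p+1})$ and a regular $S=\bar s(t,\Phi)+O(h^{2p+1})$ that take the prescribed initial data and satisfy (5.4) with residual $O(h^\ell)$.*

*Proof.* We have $h^{-d}\Lambda=O(h^{2p+2})$. Together with Lemma 5.3, this shows that the residual of any pair $(\Psi,S)$ is regular and differs by $O(h^{2p+1})$ from its residual in the Lagrangian Euler equations
$$\mu\Psi_{tt}+J\nabla\big[P(J/\mu,S)\big]=0,\qquad S_t=0.$$
The exact solution therefore settles the case $\ell=2p+1$.

Let $\mathcal L$ be the linearization of these equations at the exact solution. Adding $h^\ell(y,\eta)$ to $(\Psi,S)$ changes the residual by $h^\ell\mathcal L(y,\eta)+O(h^{\ell+1})$. By induction, it suffices to solve $\mathcal L(y,\eta)=(f_1,f_2)$ with zero initial data and arbitrary smooth periodic forcing.

The entropy equation is $\eta_t=f_2$. Put
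$$\gamma=e_{\tau\tau}/\mu,\qquad\zeta=J\operatorname{div}y,\qquad q=y_t-(\nabla u)y,\qquad\pi=\gamma\zeta+y\cdot\nabla P.$$
The momentum equation is
$$\mu y_{tt}=J\nabla\pi-\zeta\nabla P-J(\nabla^2P)y-J\nabla(P_s\eta)+f_1.$$
The relations $J_t=J\operatorname{div}u$ and $\partial_t\nabla y=\nabla y_t-\nabla y\nabla u$ give the identity
$$\zeta_t=J\operatorname{div}q+\zeta\operatorname{div}u+Jy\cdot\nabla\operatorname{div}u,\tag{5.5}$$
which is valid for every placement.

Now regard $(y,q,\pi)$ as independent unknowns, with $\zeta=(\pi-y\cdot\nabla P)/\gamma$. They satisfy a linear first-order system with principal part
$$y_t=0,\qquad\mu q_t=J\nabla\pi,\qquad\gamma^{-1}\pi_t=J\operatorname{div}q.$$
This system is symmetric hyperbolic, so it has a smooth periodic solution with zero initial data. By (5.5), the difference $\zeta-J\operatorname{div}y$ solves a homogeneous linear ordinary differential equation. It therefore vanishes, and $y$ solves the original problem. ∎

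Let $\delta^\alpha$ denote undivided forward differences in the index $i$, and put $\|\delta^\ell y\|^2=\sum_{|\alpha|=\ell}\|\delta^\alpha y\|^2$. We measure perturbations $(y,\eta)$ of position and entropy by
$$Z^2=\|y\|^2+\|\dot y\|^2+h^{-2}\big(\|\mathsf Ay\|^2+\|\delta^{2p+2}y\|^2+\|\eta\|^2\big).$$

**Lemma 5.5.** *Let $(y,\eta)$ solve the linearization of (5.4) about $(\Psi,S)$, with forcing $(f_1,f_2)$. There is an energy $\mathcal H$ with $Z^2/C\le\mathcal H\le CZ^2$ and*
$$\dot{\mathcal H}\le CZ^2+CZ\big(\|f_1\|+h^{-1}\|f_2\|\big).$$

The proof is given in Appendix A.

*Proof of Theorem 5.2.* Take $\ell=2p+d+6$ in Lemma 5.4, and put $y=x-X$ and $\eta=s-S$. Then $Z(0)=0$.

Work on the maximal interval on which $Z\le h^{4+d/2}$. There $y$, $\dot y$ and $\eta$ are pointwise at most $h^4$, so all clouds between $X$ and $x$ are admissible. The right sides of (5.4) are $h^{-1}$ times local functions of $x/h$, $\dot x$ and $s$ with bounded second derivatives. Their Taylor remainders are thus at most $Ch^{-3}(y^*+\dot y^*+\eta^*)^2$, which has norm at most $Ch^{-3-d/2}Z^2$.

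Hence Lemma 5.5 applies with
$$\|f_1\|+h^{-1}\|f_2\|\le Ch^{\ell-1}+Ch^{-4-d/2}Z^2\le Ch^{\ell-1}+CZ.$$
Gronwall's inequality gives $Z\le Ch^{\ell-1}=o(h^{4+d/2})$, so the interval is all of $[0,T]$.

It follows that $y/h$, $\dot y$ and $\eta$ are pointwise at most $Ch^{2p+1}$. Lemma 5.4 now gives the bounds for position, velocity and entropy. The density bound follows from the first formula of Lemma 5.3 and $h^{-d}|V_i(x)-V_i(X)|\le Cy_i^*/h$. ∎

## 6. Conclusions

Exact conservation, high-order accuracy and a bounded number of neighbors are compatible in particle hydrodynamics. It suffices to take the particle volumes from a positive cubature rule that moves smoothly with the particles, and such rules exist in every degree. For smooth periodic Euler flows we obtained convergence of arbitrary order from disordered particles when mass is exchanged, and from deformed lattices when it is not.

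The radius $K$ has not been optimized, and we report no computations. Walls, free surfaces, shocks and time discretization are not treated. We also do not know whether Theorem 5.2 holds with $\nu=0$. Theorem 3.3 excludes pointwise consistency for fixed masses on disordered particles, but it leaves open convergence in a weaker sense.

## Appendix A. Linear stability of the fixed-mass scheme

Put $r=p+1$. We first record two facts about stencils.

**Lemma A.1.** *A stencil of order $\ell$ satisfies $\|\mathsf Tg\|\le C(\|\delta^\ell g\|+h\|g\|)$. The commutator of scalar stencils of orders $\ell$ and $\ell'$, with $\ell+\ell'\ge1$, is $h$ times a stencil of order $\ell+\ell'-1$.*

*Proof.* Test $\mathsf T$ on functions equal to $(a-a_0)^\alpha$ near $a_0$. This shows that $\sum_kc_k(t,a_0,0)k^\alpha=0$ for $|\alpha|<\ell$. The Laurent polynomial $\sum_kc_k(t,a,0)\xi^k$ therefore vanishes to order $\ell$ at $\xi=(1,\dots,1)$. It is thus a combination of the $(\xi-1)^\alpha$, $|\alpha|=\ell$, with Laurent polynomials of bounded coefficients as multipliers. The remaining coefficients $c_k(t,a,h)-c_k(t,a,0)$ are $O(h)$, and the estimate follows.

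Both products of the two stencils have order $\ell+\ell'$, and their coefficients agree at $h=0$. This gives the second assertion. ∎

**Lemma A.2.** $\|\delta^{2r}y\|\le C(\|\mathsf Ny\|+h\|y\|)$.

*Proof.* For a grid function $g$, let $\varrho_k$ be the maximum of $|g_j-(R_kg)(X_j)|$ over $|X_j-X_k|\le(K+3)\varepsilon$. Then $\|\varrho\|^2\le C\langle\mathsf Ng,g\rangle$.

If $|X_l-X_k|\le3\varepsilon$, the polynomial $R_lg-R_kg=R_l(g-R_kg)$ is bounded by $C\varrho_k$ within distance $C\varepsilon$ of $X_k$. By admissibility, particles at distance at most $C\varepsilon$ are joined by a bounded number of such steps. Hence $|g_j-(R_kg)(X_j)|\le C\varrho_k^*$ whenever $|j-k|\le r$.

For those $j$ we have $(X_j-X_k)/h=\nabla_a\Psi\,(j-k)+O(h)$. Thus $(R_kg)(X_j)$ differs from a polynomial of degree $p$ in $j$ by at most $Chg_k^*$. Since $\delta^\alpha$ annihilates that polynomial when $|\alpha|=r$,
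$$\|\delta^rg\|^2\le C\big(\langle\mathsf Ng,g\rangle+h^2\|g\|^2\big).\tag{A.1}$$

Take $g=\delta^\alpha y$ with $|\alpha|=r$. By Lemma A.1, $[\mathsf N,\delta^\alpha]$ is $h$ times a stencil of order $3r-1\ge2r$. Therefore
$$\langle\mathsf N\delta^\alpha y,\delta^\alpha y\rangle\le\|\mathsf Ny\|\,\|\delta^{2r}y\|+Ch\big(\|\delta^{2r}y\|+h\|y\|\big)\|y\|.$$
Insert this in (A.1), sum over $\alpha$, and apply Young's inequality. ∎

*Proof of Lemma 5.5.* Call a term *tame* if its norm is at most $CZ$. By Lemma A.1, $h^{-1}\mathsf Ty$ is tame for every stencil $\mathsf T$ of order $2r$. Let $P$, $P_s$ and $\gamma=e_{\tau\tau}/\mu$ be the regular functions obtained from the approximate solution. Put
$$\zeta=h^{-1}\mathsf Ay,\qquad\pi=\gamma\zeta+y\cdot\nabla P,\qquad q=\dot y-(\nabla u)y,\qquad\tilde q=q+(h\mu)^{-1}\mathsf Ny.$$
The variable $\tilde q$ plays the role of the effective velocity of Bresch and Desjardins [2].

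*Momentum.* Let a prime denote the derivative with respect to the positions in the direction $y$. The linearized equation at particle $j$ is
$$\mu\ddot y=h^{-1}\mathsf A^T(-\gamma\zeta+P_s\eta)+h^{-d}\sum_iP_i(\partial_jV_i)'-h^{-1}\mathsf N\dot y-h^{-1}\mathsf N'u+f_1.$$
The second term on the right appears to have size $h^{-2}y$. However, differentiating the cubature identity (3.1) with $f=P$ gives
$$h^{-d}\sum_iP_i(\partial_jV_i)'=-h^{-1}\mathsf A^T(y\cdot\nabla P)-\zeta\nabla P-h^{-d}V(\nabla^2P)y+O(h^{2p-1}y^*).$$
All terms here except the first are tame.

Since $(\mathsf Nu)_j=\sum_l\mathsf N_{jl}(u_l-u_j)$ and $u_l-u_j=O(h)$, the map $y\mapsto\mathsf N'u$ is a stencil. It has order $2r$, as we see by differentiating $\mathsf Nu=O(h^{2r})$ along the placements $\Psi+\theta y$. The stencils $y\mapsto\mathsf N((\nabla u)y)$ and $\dot{\mathsf N}$ also have order $2r$. Hence
$$\mu\dot q=-h^{-1}\mathsf A^T\pi-h^{-1}\mathsf Nq+f_1+\text{tame},\qquad\mu\dot{\tilde q}=-h^{-1}\mathsf A^T\pi+f_1+\text{tame}.\tag{A.2}$$

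*Pressure.* Apply (5.5) to time-independent regular $y$ and use Lemma 5.3. This shows that the stencil
$$y\mapsto\dot{\mathsf A}y+\mathsf A((\nabla u)y)-(\operatorname{div}u)\,\mathsf Ay-hJy\cdot\nabla\operatorname{div}u$$
has order $2r$. Consequently $\dot\zeta=h^{-1}\mathsf Aq+\text{tame}$, and
$$\gamma^{-1}\dot\pi=h^{-1}\mathsf Aq+\text{tame}.\tag{A.3}$$

*Entropy.* The residuals in $\Lambda_k$ are $O(h^{p+1})$ at the approximate solution. They involve only velocity differences, so their variations are bounded by $C(y^*+\dot y^*)$. The relative variations of $V_k$ and $e_s$, and the variations of the cutoffs, are bounded by $C(y^*/h+\eta^*)$. Therefore
$$\|\dot\eta\|\le Ch^p\big(\|y\|+\|\dot y\|+\|\eta\|\big)+\|f_2\|.\tag{A.4}$$

*Energy.* Define
$$\mathcal H=\langle\mu q,q\rangle+\langle\mu\tilde q,\tilde q\rangle+2\langle\gamma^{-1}\pi,\pi\rangle+\|y\|^2+h^{-2}\|\eta\|^2.$$
Since $h^{-1}\mathsf Ny=\mu(\tilde q-q)$, Lemmas A.1 and A.2 show that $\mathcal H$ is equivalent to $Z^2$. From (A.2)–(A.4) and $p\ge1$,
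$$\tfrac12\dot{\mathcal H}\le-h^{-1}\langle\mathsf Nq,q\rangle-h^{-2}\langle\pi,\mathsf A\mu^{-1}\mathsf Ny\rangle+CZ^2+CZ\big(\|f_1\|+h^{-1}\|f_2\|\big).$$

The components of $\mathsf A$ are scalar stencils of order one, and $\mu^{-1}\mathsf N$ has order $2r$. With $\beta=(\mu\gamma)^{-1/2}$, the following equalities hold up to tame terms:
$$h^{-2}\mathsf A\mu^{-1}\mathsf Ny=h^{-1}\mu^{-1}\mathsf N\zeta=h^{-1}\mu^{-1}\mathsf N(\pi/\gamma)=h^{-1}\beta\,\mathsf N(\beta\pi).$$
The first uses the commutator statement of Lemma A.1. The second uses that $y\mapsto\mathsf N(y\cdot\nabla P/\gamma)$ has order $2r$. The third uses that the two stencils acting on $\pi$ agree at $h=0$.

The second term in the energy inequality therefore equals $-h^{-1}\langle\mathsf N(\beta\pi),\beta\pi\rangle+O(Z^2)$. Since $\mathsf N$ is positive semi-definite, the lemma follows. ∎
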